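\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\J}{\mathcal{J}_\Gamma}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\nt}{[\mathbf{z},\nu^\Omega]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\title[LGP with a partial Dirichlet condition: a short proof]{A short proof of the Euler-Lagrange characterisation for the least gradient problem with a partial Dirichlet condition}
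\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of G\'orny's theorem that the minimisers of the relaxed anisotropic least gradient problem, with datum prescribed on a part $\Gamma$ of the boundary, are exactly the solutions of the anisotropic $1$-Laplace equation. The vector field comes from one application of the Hahn-Banach theorem in a space of measures, and the product rule identifies its Anzellotti pairing and its normal trace. No BV function is approximated, and $\Gamma$ may be any Borel set.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the anisotropic least gradient problem
\begin{equation}\label{problem}\tag{$\Gamma$-LGP}
\min \bigg\{ \int_\Omega |Du|_\phi : \quad u \in BV(\Omega), \quad u|_\Gamma = f \bigg\},
\end{equation}
in which the datum is given only on a set $\Gamma \subset \partial\Omega$. The isotropic case with $\Gamma = \partial\Omega$ goes back to \cite{SWZ}. Anisotropies arise in conductivity imaging \cite{JMN}, and partial boundary data in free material design \cite{GRS}; a general reference is \cite{GMbook}. The minimum need not be attained, even on a disk \cite{ST}, so one minimises instead
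\begin{equation}\label{eq:J}
\J(u) = \int_\Omega |Du|_\phi + \int_\Gamma \phi(x,\nu^\Omega)\,|u-f| \dH .
\end{equation}
G\'orny \cite[Theorem 3.8]{Gor} proved that $u$ minimises $\J$ if and only if it solves the anisotropic $1$-Laplace equation with a Dirichlet condition on $\Gamma$ and a Neumann condition on the rest of the boundary. He assumed that $\Gamma$ is relatively open and that $\Omega$ can be enlarged across $\Gamma$ to another Lipschitz set (the Lipschitz extension property).

The difficulty is to produce the vector field $\z$ which stands for $Du/|Du|$ in the equation. For $\Gamma = \partial\Omega$, Maz\'on, Rossi and Segura de Le\'on \cite{MRL} obtained it as a limit in the $p$-Laplace equation, and Maz\'on \cite{Maz} treated the anisotropic case by Yosida approximation. The proof in \cite{Gor} applies Fenchel-Rockafellar duality in $W^{1,1}(\Omega)$. It then reaches $BV(\Omega)$ through approximate extremality relations, the trace-preserving approximation and sharp extension lemmas of \cite{Moll}, and the lower semicontinuity of $\J$. The shortest earlier argument known to us, and the closest to ours, is that of Moradifam \cite{Mor} for $\Gamma = \partial\Omega$. It combines Fenchel-Rockafellar duality in $W^{1,1}_0(\Omega)$ with Gagliardo's extension theorem, Anzellotti's Green formula \cite{Anz}, and anisotropic bounds for the pairing $(\z,Du)$ and for the normal trace of $\z$.

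Both duality proofs work with Sobolev functions, because the dual of $L^1$ is explicit, and so both need a theorem which carries the result over to $BV(\Omega)$. Our observation is that one can work with measures from the start, without describing their dual space. The infimum of $\J$ is the distance from a point to a linear subspace, so the Hahn-Banach theorem yields a functional $L$ on vector measures. Its restriction to $L^1$ is a field $\z$, and the product rule forces
\begin{equation*}
L(\eta\,Dv) = \langle (\z,Dv), \eta \rangle \qquad \text{for all } v \in BV(\Omega), \ \eta \in C_c^\infty(\Omega).
\end{equation*}
Thus $L$ already is the Anzellotti pairing, and Green's formula and the boundary conditions come with it. Besides the Hahn-Banach theorem and $(L^1)^* = L^\infty$, the proof needs only the existence of traces of BV functions and one mollification of $\z$. None of the other tools listed above is used, and the assumptions on $\Gamma$ disappear. The proof is given in Section \ref{sec:relaxed}; the main result is Theorem \ref{thm:main}. We do not discuss the results of \cite[Section 4]{Gor} on boundary values and continuity.

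Several ingredients are classical. The use of the Hahn-Banach theorem to obtain calibrations goes back at least to Federer \cite{Fed}, and the same duality underlies the continuous max-flow min-cut theorems of Strang \cite{Str} and Nozawa \cite{Noz}. Lemma \ref{lem:calibration} is the usual calibration argument, as in \cite{MRL,Mor}. Lemma \ref{lem:bound} is also known, see \cite{Anz,BS,CFM,GM}, and we include its proof. Our contribution is the proof of Proposition \ref{prop:field}, which we have not found in the literature.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $\Omega \subset \R^N$ is a bounded open set with Lipschitz boundary and outer normal $\nu^\Omega$. On $\partial\Omega$, Lebesgue spaces and the words ``almost everywhere'' refer to $\mathcal{H}^{N-1}$.

\subsection{Anisotropic total variation}

As in \cite{Gor}, $\phi: \overline{\Omega} \times \R^N \to [0,\infty)$ is a metric integrand: it is continuous, each $\phi(x,\cdot)$ is a norm, and $\lambda|\xi| \leq \phi(x,\xi) \leq \Lambda|\xi|$ with constants $\lambda,\Lambda > 0$. The dual norm is denoted by $\phi^0(x,\cdot)$, so $\phi^0(x,\zeta) \leq 1$ means that $\zeta \cdot \xi \leq \phi(x,\xi)$ for all $\xi \in \R^N$.

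Let $\mathcal{M}$ be the space of finite $\R^N$-valued Radon measures on $\Omega$. If $\mu \in \mathcal{M}$ has density $h$ with respect to a positive measure $\sigma$, we put
\begin{equation}\label{eq:variation}
|\mu|_\phi = \phi(x,h(x))\,\sigma .
\end{equation}
By homogeneity, this measure does not depend on the choice of $\sigma$. It follows that $\mu \mapsto |\mu|_\phi(\Omega)$ is a norm on $\mathcal{M}$, and that $|\eta\mu|_\phi = |\eta|\,|\mu|_\phi$ for scalar $\eta \in L^1(|\mu|)$. For $\mu = Dv$ we get the usual $\phi$-total variation measure of $v \in BV(\Omega)$. Its mass $\int_\Omega |Dv|_\phi$ is also commonly written as the supremum of $\int_\Omega v \Div \psi \, dx$ over $\psi \in C^1_c(\Omega;\R^N)$ with $\phi^0(x,\psi) \leq 1$, see \cite{AB}.

The trace is a linear map $BV(\Omega) \to L^1(\partial\Omega)$ which vanishes on compactly supported functions \cite[Theorem 3.87]{AFP}. We use the same letter for a function and its trace.

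\subsection{Pairings and normal traces}

Only divergence-free fields occur below. For them, the definitions of \cite{Anz}, as used in \cite[Section 2.2]{Gor}, read as follows.

\begin{definition}\label{dfn:pairing}
Let $\z \in L^\infty(\Omega;\R^N)$ satisfy $\Div \z = 0$ in $\mathcal{D}'(\Omega)$. For $v \in BV(\Omega)$, the pairing $(\z,Dv)$ is the distribution
\begin{equation*}
\langle (\z,Dv),\eta \rangle = -\int_\Omega v\,\z \cdot \nabla\eta \, dx, \qquad \eta \in C_c^\infty(\Omega).
\end{equation*}
The normal trace $\nt$ is the function in $L^\infty(\partial\Omega)$ such that, for every $v \in BV(\Omega)$, the pairing is a finite measure and
\begin{equation}\label{eq:green}
\int_\Omega (\z,Dv) = \int_{\partial\Omega} \nt \, v \dH .
\end{equation}
\end{definition}

Testing with smooth $v$ shows that there is at most one such function. Anzellotti proved that there is always one, but we do not need his theorem: in one implication the normal trace is part of the hypothesis, and in the other we construct it.

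\begin{lemma}\label{lem:bound}
If $\Div \z = 0$ and $\phi^0(x,\z) \leq 1$ a.e.\ in $\Omega$, then $(\z,Dv) \leq |Dv|_\phi$ for every $v \in BV(\Omega)$.
\end{lemma}

\begin{proof}
Fix $0 \leq \eta \in C_c^\infty(\Omega)$. For small $\varepsilon$, the standard mollification $\z_\varepsilon = \rho_\varepsilon * \z$ is smooth and divergence-free near $\supp\eta$. Let $\omega$ be a modulus of continuity of $\phi$ on $\overline{\Omega} \times S^{N-1}$. For $x \in \supp\eta$ and $|\xi| = 1$,
\begin{equation*}
\z_\varepsilon(x) \cdot \xi \leq \int \rho_\varepsilon(x-y)\,\phi(y,\xi)\,dy \leq \phi(x,\xi) + \omega(\varepsilon).
\end{equation*}
Since $\z_\varepsilon \cdot \nabla\eta = \Div(\eta\z_\varepsilon)$, this gives
\begin{equation*}
-\int_\Omega v\,\z_\varepsilon \cdot \nabla\eta\,dx = \int_\Omega \eta\,\z_\varepsilon \cdot dDv \leq \int_\Omega \eta\,d|Dv|_\phi + \omega(\varepsilon) \int_\Omega \eta\,d|Dv| .
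\end{equation*}
As $\varepsilon \to 0$, the left-hand side tends to $\langle (\z,Dv),\eta \rangle$ by dominated convergence.
\end{proof}

\section{Minimisers of the relaxed problem}\label{sec:relaxed}

Let $\Gamma \subset \partial\Omega$ be any Borel set, let $f \in L^1(\Gamma)$, and abbreviate $a(x) = \phi(x,\nu^\Omega(x))$. The functional $\J$ is given by \eqref{eq:J} on $BV(\Omega)$, and equals $+\infty$ on the rest of $L^1(\Omega)$.

\subsection{The Euler-Lagrange equation}

We use the notion of solution from \cite[Definition 3.5]{Gor}, in which $\sign(0) = [-1,1]$.

\begin{definition}\label{dfn:solution}
A function $u \in BV(\Omega)$ solves the anisotropic $1$-Laplace equation with datum $f$ on $\Gamma$ if some $\z \in L^\infty(\Omega;\R^N)$ satisfies
\begin{enumerate}
\item[(a)] $\phi^0(x,\z) \leq 1$ a.e.\ in $\Omega$ and $\Div\z = 0$ in $\mathcal{D}'(\Omega)$;
\item[(b)] $(\z,Du) = |Du|_\phi$ as measures in $\Omega$;
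\item[(c)] $\nt \in a \sign(f-u)$ a.e.\ on $\Gamma$;
\item[(d)] $\nt = 0$ a.e.\ on $\partial\Omega \setminus \Gamma$.
\end{enumerate}
\end{definition}

Call a field $\z$ \emph{admissible} if it satisfies (a), (d) and $|\nt| \leq a$ a.e.\ on $\Gamma$. By (c), every field in Definition \ref{dfn:solution} is admissible.

\begin{lemma}\label{lem:calibration}
Let $\z$ be admissible and $u \in BV(\Omega)$. Then $\J(u) \geq \int_\Gamma \nt\,f \dH$, with equality if and only if \textup{(b)} and \textup{(c)} hold.
\end{lemma}

\begin{proof}
By \eqref{eq:green} and (d),
\begin{equation*}
\J(u) - \int_\Gamma \nt\,f \dH = \int_\Omega \Big( |Du|_\phi - (\z,Du) \Big) + \int_\Gamma \Big( a\,|f-u| - \nt\,(f-u) \Big) \dH .
\end{equation*}
The measure in the first integral on the right is nonnegative by Lemma \ref{lem:bound}, and it vanishes exactly when (b) holds. The function in the second is nonnegative because $|\nt| \leq a$, and it vanishes a.e.\ exactly when (c) holds.
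\end{proof}

\subsection{Proof of the characterisation}

It remains to find an admissible field for which this lower bound is sharp. We use the Hahn-Banach theorem in the following form. If $S$ is a linear subspace, not necessarily closed, of a normed space $Y$ and $y \in Y$, then there is $\ell \in Y^*$ with
\begin{equation}\label{eq:HB}
\|\ell\| \leq 1, \qquad \ell|_S = 0, \qquad \ell(y) = \dist(y,S).
\end{equation}
(Extend $ty \mapsto t\dist(y,S)$ to a linear functional dominated by the seminorm $\dist(\cdot,S)$.)

\begin{proposition}\label{prop:field}
There is an admissible field $\z$ with $\int_\Gamma \nt\,f \dH = \inf \J$.
\end{proposition}

\begin{proof}
\emph{Step 1: the functional.} Take
\begin{equation*}
Y = \mathcal{M} \times L^1(\Gamma), \qquad \|(\mu,q)\| = |\mu|_\phi(\Omega) + \int_\Gamma a\,|q| \dH, \qquad S = \{ (Dv,v|_\Gamma) : v \in BV(\Omega) \},
\end{equation*}
and $y = (0,f)$. Then $\J(v) = \|y - (Dv,v|_\Gamma)\|$, so $\inf\J = \dist(y,S)$. Let $\ell$ be given by \eqref{eq:HB}. Since $\|\ell\| \leq 1$ and $L^1(\Gamma)^* = L^\infty(\Gamma)$, we may write
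\begin{equation*}
\ell(\mu,q) = \int_\Gamma g\,q \dH - L(\mu), \qquad \text{where } |g| \leq a \text{ a.e.\ and } |L(\mu)| \leq |\mu|_\phi(\Omega).
\end{equation*}
Extend $g$ by zero to $\partial\Omega$. The other two properties in \eqref{eq:HB} say that $\int_\Gamma g f \dH = \inf\J$ and
\begin{equation}\label{eq:L}
L(Dv) = \int_{\partial\Omega} g\,v \dH \qquad \text{for all } v \in BV(\Omega).
\end{equation}
So it suffices to find a field $\z$ which satisfies (a) and has normal trace $g$.

\emph{Step 2: the field.} On absolutely continuous measures, $L$ is represented by some $\z \in L^\infty(\Omega;\R^N)$:
\begin{equation*}
\int_\Omega \z \cdot p\,dx = L(p\,dx) \leq \int_\Omega \phi(x,p)\,dx \qquad \text{for all } p \in L^1(\Omega;\R^N).
\end{equation*}
The choice $p = \xi\chi_B$, with $\xi \in \mathbb{Q}^N$ and $B \subset \Omega$ Borel, shows that $\phi^0(x,\z) \leq 1$ a.e. The choice $v \in C_c^\infty(\Omega)$ in \eqref{eq:L} shows that $\Div\z = 0$.

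\emph{Step 3: the normal trace.} Fix $v \in BV(\Omega)$. For $\eta \in C_c^\infty(\Omega)$, the function $\eta v$ has zero trace and $D(\eta v) = \eta\,Dv + v\nabla\eta\,dx$. Hence \eqref{eq:L}, applied to $\eta v$, gives
\begin{equation}\label{eq:key}
L(\eta\,Dv) = -\int_\Omega v\,\z \cdot \nabla\eta\,dx = \langle (\z,Dv),\eta \rangle .
\end{equation}
On the other hand, $\eta \mapsto L(\eta\,Dv)$ is a linear functional of norm at most one on all of $L^1(|Dv|_\phi)$. So there is a function $\theta$ with $|\theta| \leq 1$ such that
\begin{equation*}
L(\eta\,Dv) = \int_\Omega \eta\,\theta\,d|Dv|_\phi \qquad \text{for all } \eta \in L^1(|Dv|_\phi).
\end{equation*}
By \eqref{eq:key}, $(\z,Dv)$ is the finite measure $\theta\,|Dv|_\phi$. Taking $\eta \equiv 1$, we see that its total mass is $L(Dv)$. Thus \eqref{eq:L} is precisely \eqref{eq:green}, with $\nt = g$.
\end{proof}

\begin{theorem}\label{thm:main}
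Let $\Omega \subset \R^N$ be a bounded open set with Lipschitz boundary, $\phi$ a metric integrand, $\Gamma \subset \partial\Omega$ a Borel set and $f \in L^1(\Gamma)$. The following are equivalent for $u \in BV(\Omega)$:
\begin{enumerate}
\item $u$ minimises $\J$, that is, $0 \in \partial\J(u)$;
\item $u$ solves the anisotropic $1$-Laplace equation in the sense of Definition \ref{dfn:solution}.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1) \Rightarrow (2)$. The field of Proposition \ref{prop:field} is admissible and gives equality in Lemma \ref{lem:calibration}, so it satisfies (a)--(d).

$(2) \Rightarrow (1)$. The field of Definition \ref{dfn:solution} is admissible. Applying Lemma \ref{lem:calibration} to $u$ and then to any $v \in BV(\Omega)$, we get $\J(u) = \int_\Gamma \nt\,f \dH \leq \J(v)$.
\end{proof}

The field of Proposition \ref{prop:field} was chosen without reference to $u$, so we also recover \cite[Corollary 3.9]{Gor}.

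\begin{corollary}
There is one field $\z$ which satisfies \textup{(a)--(d)} for every minimiser of $\J$. \qed
\end{corollary}

We end with two remarks, which play no part in the proof.

\begin{remark}
The continuity of $\phi$ in $x$ was used only in Lemma \ref{lem:bound}, and for the field of Proposition \ref{prop:field} that bound already follows from $|\theta| \leq 1$. Hence $(1) \Rightarrow (2)$ remains true for Borel $\phi$, provided that $|Du|_\phi$ is defined by \eqref{eq:variation}. The converse does not. Let $\Omega = (0,1)^2$, $\Gamma = (0,1) \times \{0,1\}$ and $f = x_2$. Let $\phi(x,\xi)$ equal $\frac12|\xi|$ on the line $x_2 = \frac12$ and $|\xi|$ elsewhere. Then $u = x_2$ satisfies (a)--(d) with $\z = (0,1)$, but $\J(u) = 1$ while $\J(\chi_{\{x_2 > 1/2\}}) = \frac12$.
\end{remark}

\begin{remark}
Some authors define the normal trace by requiring \eqref{eq:green} only for $v \in C^1(\overline{\Omega})$. This gives the same notion \cite{Anz}; for completeness, here is the argument for fields satisfying (a). By Lemma \ref{lem:bound} applied to $\pm v$, the pairing is a finite measure, and by density \eqref{eq:green} extends to $W^{1,1}(\Omega)$. Given $v \in BV(\Omega)$, choose $v_n \in W^{1,1}(\Omega)$ with $v_n \to v$ in $L^1(\Omega)$ and $|Dv_n|(\Omega) \to |Dv|(\Omega)$. Then the traces converge in $L^1(\partial\Omega)$, see \cite[Theorems 3.9 and 3.88]{AFP}. For $\eta \in C_c^\infty(\Omega;[0,1])$, testing \eqref{eq:green} with $(1-\eta)v_n$ and letting $n \to \infty$ gives
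\begin{equation*}
\bigg| \int_{\partial\Omega} \nt\,v \dH - \langle (\z,Dv),\eta \rangle \bigg| \leq \|\z\|_\infty \int_\Omega (1-\eta)\,d|Dv| .
\end{equation*}
Now let $\eta$ increase to $1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} M. Amar and G. Bellettini, \emph{A notion of total variation depending on a metric with discontinuous coefficients}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{11} (1994), 91--133.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{Anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. (4) \textbf{135} (1983), 293--318.

\bibitem{BS} L. Beck and T. Schmidt, \emph{Convex duality and uniqueness for BV-minimizers}, J. Funct. Anal. \textbf{268} (2015), 3061--3107.

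\bibitem{CFM} V. Caselles, G. Facciolo and E. Meinhardt, \emph{Anisotropic Cheeger sets and applications}, SIAM J. Imaging Sci. \textbf{2} (2009), 1211--1254.

\bibitem{Fed} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. \textbf{24} (1974), 351--407.

\bibitem{Gor} W. G\'orny, \emph{Least gradient problem with Dirichlet condition imposed on a part of the boundary}, arXiv:2009.04048 (2020). Statement numbers refer to this preprint.

\bibitem{GM} W. G\'orny and J. M. Maz\'on, \emph{A duality-based approach to gradient flows of linear growth functionals}, arXiv:2212.08725 (2022).

\bibitem{GMbook} W. G\'orny and J. M. Maz\'on, \emph{Functions of Least Gradient}, Monographs in Mathematics, vol. 110, Birkh\"auser, 2024.

\bibitem{GRS} W. G\'orny, P. Rybka and A. Sabra, \emph{Special cases of the planar least gradient problem}, Nonlinear Anal. \textbf{151} (2017), 66--95.

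\bibitem{JMN} R. L. Jerrard, A. Moradifam and A. I. Nachman, \emph{Existence and uniqueness of minimizers of general least gradient problems}, J. Reine Angew. Math. \textbf{734} (2018), 71--97.

\bibitem{Maz} J. M. Maz\'on, \emph{The Euler-Lagrange equation for the anisotropic least gradient problem}, Nonlinear Anal. Real World Appl. \textbf{31} (2016), 452--472.

\bibitem{MRL} J. M. Maz\'on, J. D. Rossi and S. Segura de Le\'on, \emph{Functions of least gradient and $1$-harmonic functions}, Indiana Univ. Math. J. \textbf{63} (2014), 1067--1084.

\bibitem{Moll} J. S. Moll, \emph{The anisotropic total variation flow}, Math. Ann. \textbf{332} (2005), 177--218.

\bibitem{Mor} A. Moradifam, \emph{Existence and structure of minimizers of least gradient problems}, Indiana Univ. Math. J. \textbf{67} (2018), 1025--1037; arXiv:1612.08400.

\bibitem{Noz} R. Nozawa, \emph{Max-flow min-cut theorem in an anisotropic network}, Osaka J. Math. \textbf{27} (1990), 805--842.

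\bibitem{ST} G. Spradlin and A. Tamasan, \emph{Not all traces on the circle come from functions of least gradient in the disk}, Indiana Univ. Math. J. \textbf{63} (2014), 1819--1837.

\bibitem{SWZ} P. Sternberg, G. Williams and W. P. Ziemer, \emph{Existence, uniqueness, and regularity for functions of least gradient}, J. Reine Angew. Math. \textbf{430} (1992), 35--60.

\bibitem{Str} G. Strang, \emph{Maximal flow through a domain}, Math. Programming \textbf{26} (1983), 123--143.

\end{thebibliography}

\end{document}
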